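\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cent}{\mathrm{C}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\centre}[1]{\mathrm{Z}(#1)}

\title{A Short Proof of Craven's Theorem\\ on Weakly Normal Subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Craven's theorem that $\Orth^{p'}(\E)$ is normal in a saturated fusion system $\F$ whenever $\E$ is weakly normal in $\F$. The argument rests on two elementary extension lemmas, one for $p$-automorphisms and one for $p'$-automorphisms, and makes no use of quotient fusion systems.
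\end{abstract}

\section{Introduction}

Normal subgroups of finite groups have two analogues in the theory of saturated fusion systems. A \emph{weakly normal} subsystem is one that is saturated and invariant under conjugation. A \emph{normal} subsystem, in the sense of Aschbacher \cite{aschbacher2008}, must also satisfy an extension condition involving the centralizer of its underlying $p$-group. The two notions differ, but Craven showed in \cite[Theorem A]{craven2011} that one can always pass from the first to the second without changing the $p$-group. The purpose of this article is to give a simpler proof of his result.

\begin{thma}[Craven]\label{thm:main}
For every weakly normal subsystem $\E$ of a saturated fusion system $\F$ on a finite $p$-group $P$, the subsystem $\Orth^{p'}(\E)$ is normal in $\F$.
\end{thma}

Here, if $T$ is the group underlying $\E$, then $\Orth^{p'}(\E)$ denotes the least of the weakly normal subsystems of $\E$ on $T$. The theorem has the following consequences, also taken from \cite{craven2011}.

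\begin{cora}\label{cor:generation}
Every weakly normal subsystem on $T$ of a saturated fusion system $\F$ is generated by a normal subsystem of $\F$ on $T$ and a $p'$-subgroup of $\Aut_\F(T)$.
\end{cora}

\begin{cora}\label{cor:simple}
A saturated fusion system with a proper, non-trivial weakly normal subsystem also has a proper, non-trivial normal subsystem. Thus both kinds of normality define the same simple fusion systems.
\end{cora}

To describe the proof, write $C=\Cent_P(T)$. We have to extend certain automorphisms $\alpha$ of $T$ to automorphisms of $TC$ that are trivial modulo $T$. As in \cite{craven2011}, we first find such an extension of $\alpha|_Q$ to $QC$, for some $\E$-centric subgroup $Q$. Craven goes on to enlarge $Q$ step by step, at each step extending an isomorphism between two possibly different subgroups and then correcting it. We instead compare the partial extension, just once, with an arbitrary extension of $\alpha$ to $TC$. They differ by an automorphism of $QC$ that fixes $Q$ pointwise, and the $p'$-part of such an automorphism is easily extended so as to fix $T$ pointwise. A single correction then finishes the proof.

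Sections \ref{sec:defs} and \ref{sec:lit} contain the definitions and the standard results that we quote. The two lemmas are in Section \ref{sec:prelim}, the proof of Theorem \ref{thm:main} is in Section \ref{sec:proof}, and the corollaries are deduced in Section \ref{sec:cors}. The last section says what we have borrowed from earlier work and what is no longer needed.

\medskip

Our notation follows \cite{craven2011}, and undefined terms may be found in \cite[Part I]{ako}. Maps are written on the right, so that $\phi\psi$ means $\phi$ followed by $\psi$.

\section{Definitions and Notation}\label{sec:defs}

We write $c_g$ for the map $x\mapsto x^g=g^{-1}xg$, and $\phi^\chi$ for $\chi^{-1}\phi\chi$, with the maps restricted as necessary. An element $g$ of a finite group factorizes as $g=g_pg_{p'}$, where the $p$-part $g_p$ and the $p'$-part $g_{p'}$ are powers of $g$. Homomorphisms respect this factorization. In particular, taking the $p'$-part of an automorphism commutes with restricting it to an invariant subgroup and with passing to a quotient.

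Let $\F$ be a fusion system on a finite $p$-group $P$. A subgroup $Q$ is \emph{$\F$-centric} if $\Cent_P(R)\leq R$ for all $\F$-conjugates $R$ of $Q$; this property passes to conjugates and overgroups. A subgroup $T$ is \emph{strongly $\F$-closed} if every morphism of $\F$ sends elements of $T$ to elements of $T$; such a subgroup is normal in $P$.

\begin{defn}
A subgroup $R$ of $P$ is \emph{fully automized} if $\Aut_P(R)$ is a Sylow $p$-subgroup of $\Aut_\F(R)$. It is \emph{receptive} if each $\F$-isomorphism $\phi:Q\to R$ extends in $\F$ to
\[ N_\phi=\{g\in\Norm_P(Q): (c_g)^\phi\in\Aut_P(R)\}.\]
\end{defn}

Note that $N_\phi$ always contains $Q\Cent_P(Q)$.

\begin{defn}
Suppose that $\F$ is saturated, and let $\E$ be a saturated subsystem on a strongly $\F$-closed subgroup $T$. We call $\E$ \emph{weakly normal} in $\F$ if $\phi^\psi:Q\psi\to R\psi$ lies in $\E$ for all $Q\leq R\leq T$, all $\phi:Q\to R$ in $\E$ and all $\psi:R\to T$ in $\F$. We call $\E$ \emph{normal} in $\F$ if, moreover, each $\alpha\in\Aut_\E(T)$ extends to some $\bar\alpha\in\Aut_\F(T\Cent_P(T))$ with $[\bar\alpha,\Cent_P(T)]\leq\centre T$.
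\end{defn}

Finally, a morphism $\psi:X\to P$ is \emph{trivial modulo $T$} if $x\psi\in xT$ for all $x\in X$. This property is preserved under restriction, composition and inversion.

\section{Results from the Literature}\label{sec:lit}

We quote four standard results. The first two are basic facts about $p$-groups and about saturation.

\begin{lem}[{\cite[Corollary 5.3.3]{gorenstein}}]\label{lem:stab}
If $Q$ is a normal subgroup of a finite $p$-group $X$, then the automorphisms of $X$ that induce the identity on $Q$ and on $X/Q$ form a $p$-group.
\end{lem}

\begin{lem}[{\cite[Proposition I.2.5, Lemma I.2.6(c)]{ako}}]\label{lem:sat}
In a saturated fusion system $\F$ on $P$, fully normalized subgroups are fully automized and receptive. For each $X\leq P$ there is an $\F$-morphism $\chi:\Norm_P(X)\to P$ such that $X\chi$ is fully normalized.
\end{lem}

The third is the Frattini argument for fusion systems.

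\begin{thm}[{Puig \cite[Proposition 6.6]{puig2006}; see also \cite[Proposition I.6.4]{ako}}]\label{thm:frattini}
Let $\E$ be a weakly normal subsystem, on $T$, of a saturated fusion system $\F$. Conjugation by any element of $\Aut_\F(T)$ is an automorphism of $\E$, and each $\F$-morphism between subgroups of $T$ is a restriction of an element of $\Aut_\F(T)$ followed by a morphism of $\E$. In particular, $\F$-conjugates of $\E$-centric subgroups are $\E$-centric.
\end{thm}

The last is the construction of $\Orth^{p'}(\E)$. It concerns $\E$ alone, and is also the starting point of the proof in \cite{craven2011}. (That minimality among subsystems of index prime to $p$ gives minimality in the sense below is \cite[Lemma 1.26]{aov}.)

\begin{thm}[{\cite[Theorem 5.4]{bcglo2007}, \cite[Theorem I.7.7]{ako}}]\label{thm:opprime}
A saturated fusion system $\E$ on $T$ has a least weakly normal subsystem $\Orth^{p'}(\E)$ on $T$. The group $\Aut_{\Orth^{p'}(\E)}(T)$ is generated by those $\alpha\in\Aut_\E(T)$ such that, for some $\E$-centric subgroup $Q$, the map $\alpha|_Q$ is a composite of restrictions of $p$-elements of groups $\Aut_\E(S)$ with $S\leq T$.
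\end{thm}

\section{Preliminary Results}\label{sec:prelim}

From now on $\F$ is a saturated fusion system on $P$, the subsystem $\E$ on $T$ is weakly normal in $\F$, and $C=\Cent_P(T)$. We begin with $p$-automorphisms.

\begin{lem}\label{lem:p}
If $Q$ is $\E$-centric, then every $p$-element $\phi$ of $\Aut_\E(Q)$ extends to an $\F$-automorphism of $QC$ that is trivial modulo $T$.
\end{lem}

\begin{proof}
By the saturation of $\E$ and Sylow's theorem, some $\E$-isomorphism $Q\to Q'$ conjugates $\phi$ into $\Aut_T(Q')$. Follow it by the $\F$-morphism $\Norm_P(Q')\to P$ of Lemma \ref{lem:sat}, which maps $\Norm_T(Q')$ into $T$. This gives an $\F$-isomorphism $\chi:Q\to R$, with $R$ fully $\F$-normalized and $\phi^\chi=c_t$ for some $t\in\Norm_T(R)$.

As $R$ is receptive in $\F$, we may extend $\chi$ to $QC$. Its image is then $RD$, where $D=C\chi\leq\Cent_P(R)$. Since $t$ normalizes $\Cent_P(R)$ and $R$ is $\E$-centric,
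\[ [D,t]\leq\Cent_P(R)\cap T\leq R.\]
So $t$ normalizes $RD$ and acts trivially on $RD/R$. Hence $\chi c_t\chi^{-1}$ is an $\F$-automorphism of $QC$ that extends $\phi$ and is trivial on $QC/Q$.
\end{proof}

The second lemma deals with $p'$-automorphisms. It does not mention $C$, and its hypotheses are invariant under $\F$-conjugation.

\begin{lem}\label{lem:pprime}
Let $X$ be a subgroup of $P$ such that $Q=X\cap T$ is $\E$-centric. Every $p'$-element $\gamma$ of $\Aut_\F(X)$ that is trivial on $Q$ extends to an $\F$-automorphism of $XT$ that is trivial on $T$.
\end{lem}

\begin{proof}
Put $N=\Norm_T(X)$, so that $Q\trianglelefteq N$. We claim that $\gamma$ extends to a $p'$-element of $\Aut_\F(XN)$ that is trivial on $N$. The lemma follows from this by induction on $|XT:X|$: if $X<XT$ then $X<\Norm_{XT}(X)=XN$, and $XN\cap T=N$ is again $\E$-centric.

Suppose first that $X$ is fully $\F$-normalized. All $\F$-automorphisms of $X$ preserve $Q$, and by Lemma \ref{lem:stab} those that are trivial on both $Q$ and $X/Q$ form a normal $p$-subgroup $K$ of $\Aut_\F(X)$. As $X$ is fully automized, $K\leq\Aut_P(X)$. If $n\in N$ then $[X,n]\leq X\cap T=Q$, so $c_n$ is trivial on $X/Q$. Since $\gamma$ is trivial on $Q$, we get $[c_n,\gamma]\in K$, and so
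\[ (c_n)^\gamma=c_n[c_n,\gamma]\in\Aut_P(X).\]
Thus $XN\leq N_\gamma$, and $\gamma$ extends to an $\F$-morphism $\delta:XN\to P$. We have $N\delta\leq\Norm_P(X)\cap T=N$, so $\delta\in\Aut_\F(XN)$. Replace $\delta$ by its $p'$-part, which still extends $\gamma$. For $n\in N$ and $q\in Q$ we have $q^{n\delta}=(q^n)\delta=q^n$, whence $(n\delta)n^{-1}\in\Cent_T(Q)\leq Q$. So $\delta$ is trivial on $Q$ and $N/Q$, and therefore on $N$ by Lemma \ref{lem:stab}.

In general, choose $\chi:\Norm_P(X)\to P$ in $\F$ with $Y=X\chi$ fully normalized. Then $Y\cap T=Q\chi$ is $\E$-centric, so by the first case $\gamma^\chi$ extends to a $p'$-element $\delta$ of $\Aut_\F(Y\Norm_T(Y))$ that is trivial on $\Norm_T(Y)$. As $\delta$ preserves $Y$ and fixes $N\chi\leq\Norm_T(Y)$ pointwise, it preserves $(XN)\chi$. The automorphism $\chi\delta\chi^{-1}$ of $XN$ proves the claim.
\end{proof}

\section{From Weakly Normal to Normal Subsystems}\label{sec:proof}

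\begin{proof}[Proof of Theorem \ref{thm:main}]
The saturated subsystem $\Orth^{p'}(\E)$ is invariant under conjugation by morphisms of $\E$ and, by its uniqueness, under automorphisms of $\E$. By Theorem \ref{thm:frattini} it is therefore weakly normal in $\F$.

Let $W$ be the group of those elements of $\Aut_\E(T)$ that extend to an $\F$-automorphism $\bar\alpha$ of $TC$ that is trivial modulo $T$. Any such $\bar\alpha$ preserves $C$, so $[\bar\alpha,C]\leq C\cap T=\centre T$. It is thus enough to take $\alpha$ and $Q$ as in Theorem \ref{thm:opprime} and prove that $\alpha\in W$. Now $W$ contains $\Aut_T(T)$, which is a normal Sylow $p$-subgroup of $\Aut_\E(T)$. Hence $\alpha_p\in W$, and we need only show that $\alpha_{p'}\in W$.

\medskip

\noindent\textbf{Step 1}: \textit{$\alpha|_Q$ extends to an $\F$-isomorphism $\psi:QC\to(Q\alpha)C$ that is trivial modulo $T$.} Write $\alpha|_Q$ as a composite of isomorphisms $Q_{i-1}\to Q_i$, each the restriction of a $p$-element $\phi_i\in\Aut_\E(S_i)$. The $Q_i$ are $\E$-centric, and hence so are the $S_i$. By Lemma \ref{lem:p}, $\phi_i$ extends to some $\psi_i\in\Aut_\F(S_iC)$ that is trivial modulo $T$. For $x\in C$, both $x$ and $x\psi_i$ centralize $Q_i$, so $x^{-1}(x\psi_i)\in\Cent_T(Q_i)\leq Q_i$. Thus $\psi_i$ maps $Q_{i-1}C$ onto $Q_iC$, and we take $\psi$ to be the composite of these restrictions.

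\medskip

\noindent\textbf{Step 2}: \textit{$\alpha_{p'}\in W$.} Being normal in $P$, the subgroup $T$ is receptive in $\F$, so $\alpha$ extends to an $\F$-morphism $\beta$ defined on $TC$. Since $C\beta$ centralizes $T$, we have $C\beta=C$. Hence $\beta\in\Aut_\F(TC)$, and
\[ \gamma=(\beta|_{QC})\,\psi^{-1}\]
is an $\F$-automorphism of $QC$ that is trivial on $Q$. We have $QC\cap T=Q\centre T=Q$, so by Lemma \ref{lem:pprime} the automorphism $\gamma_{p'}$ extends to some $\delta\in\Aut_\F(TC)$ that is trivial on $T$.

Identify $QC/Q$ with $TC/T$. As $\psi$ is trivial modulo $T$, the maps $\beta$ and $\gamma$ induce the same automorphism of this group, and therefore so do $\beta_{p'}$, $\gamma_{p'}$ and $\delta$. Thus $\beta_{p'}\delta^{-1}$ is trivial modulo $T$, and its restriction to $T$ is $\alpha_{p'}$, as required.
\end{proof}

\section{Corollaries of Theorem \ref{thm:main}}\label{sec:cors}

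For completeness we deduce the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:generation}]
By the Schur--Zassenhaus theorem, $\Aut_\E(T)=\Aut_T(T)H$ for some $p'$-group $H$. Theorem \ref{thm:frattini}, applied to $\Orth^{p'}(\E)$ inside $\E$, shows that $\Orth^{p'}(\E)$ and $H$ generate $\E$, and $\Orth^{p'}(\E)$ is normal in $\F$ by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
If $\E\neq\F$ and $T\neq1$, then the normal subsystem $\Orth^{p'}(\E)$ is proper because it lies in $\E$, and non-trivial because it is a fusion system on $T$.
\end{proof}

\section{Comparing the Two Proofs}\label{sec:compare}

The only earlier proof of Theorem \ref{thm:main} that we know is Craven's, and our comparison is with Sections 4 and 5 of the arXiv version of \cite{craven2011}. Several of our ingredients come from there: the use of Theorem \ref{thm:opprime}, the statements of Lemma \ref{lem:p} and Step 1 (in his terminology, $Q$ is a \emph{detecting subgroup} for $\alpha$), the use of a normal $p$-subgroup such as $K$ to bound $N_\phi$ from below, and the idea of separating a $p$-action from a $p'$-action by taking powers.

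Two further devices are well known. The commutator estimate in Lemma \ref{lem:p}, and extension from $X$ to $X\Norm_T(X)$, both appear for subsystems already known to be normal in Henke's article \cite[Sections 2 and 3]{henke2018}. Lemma \ref{lem:pprime} itself is an analogue of a familiar consequence of Thompson's $A\times B$ lemma, that a $p'$-automorphism of a $p$-group is trivial if it is trivial on a subgroup containing its own centralizer.

What is different here is the reduction of the theorem to Lemma \ref{lem:pprime}, together with the direct proof of Lemma \ref{lem:p}. These two lemmas and the argument of Section \ref{sec:proof} replace a chain of nine intermediate results, and three parts of the original proof disappear.

The first is the fact that $T\Cent_P(T)$ is strongly $\F$-closed. In \cite{craven2011} this is derived from the theory of quotient fusion systems \cite[Theorem 6.1]{craven2010}, and is needed to show that every $\F$-conjugate of $QC$ has the form $RC$. We never need to know what the conjugates of $QC$ look like.

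The second is the extension of isomorphisms $QC\to RC$ to isomorphisms $\Norm_T(Q)C\to\Norm_T(R)C$. This involves following the action on the subquotients $\centre QC/\centre Q$, and showing that two normalizers have the same image after conjugation to a fully normalized subgroup. In Lemma \ref{lem:pprime} the extension fixes $\Norm_T(Y)$ pointwise, so it can be pulled back with nothing to check.

The third is the correction made at each stage of the induction to restore agreement with $\alpha$. Our induction involves neither $\alpha$ nor $C$, and the only correction is the product $\beta_{p'}\delta^{-1}$ in the last line of the proof.

\begin{thebibliography}{9}

\bibitem{aov}
K.~K.~S. Andersen, B. Oliver and J. Ventura, \emph{Reduced, tame and exotic fusion systems}, Proc. London Math. Soc. (3) \textbf{105} (2012), 87--152; arXiv:1009.0622.

\bibitem{aschbacher2008}
M. Aschbacher, \emph{Normal subsystems of fusion systems}, Proc. London Math. Soc. (3) \textbf{97} (2008), 239--271.

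\bibitem{ako}
M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Series \textbf{391}, Cambridge University Press, 2011.

\bibitem{bcglo2007}
C. Broto, N. Castellana, J. Grodal, R. Levi and B. Oliver, \emph{Extensions of $p$-local finite groups}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3791--3858.

\bibitem{craven2010}
D.~A. Craven, \emph{Control of fusion and solubility in fusion systems}, J. Algebra \textbf{323} (2010), 2429--2448.

\bibitem{craven2011}
D.~A. Craven, \emph{Normal subsystems of fusion systems}, J. London Math. Soc. (2) \textbf{84} (2011), 137--158; arXiv:1006.2728.

\bibitem{gorenstein}
D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, New York, 1980.

\bibitem{henke2018}
E. Henke, \emph{Centralizers of normal subsystems revisited}, arXiv:1801.05256 (2018).

\bibitem{puig2006}
L. Puig, \emph{Frobenius categories}, J. Algebra \textbf{303} (2006), 309--357.

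\end{thebibliography}

\end{document}
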